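# Convexity of the distance in Banach–Lie groups, and tangent inequalities beyond the convexity radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andruchow and Larotonda proved that the distance to a point is convex along nearby geodesics of the unitary Fredholm group. We extend this to every Banach–Lie group and every Ad-invariant convex function of the logarithm, under a sharp spectral condition and with strict convexity. For unitary groups we show that the distance stays above its tangent line well beyond the region where it is convex, and we find the exact range. As an application, we obtain the optimal radius for short curves in homogeneous spaces for every symmetric norm, as well as dimension-free radii in the operator norm.

## 1. Introduction

### Notation

Let $\mathcal H$ be a separable Hilbert space of finite or infinite dimension, at least 2, and let $\|\cdot\|$ be the operator norm. A *symmetric norm* $N$ is a symmetric gauge function of the singular values, equal to 1 on rank-one projections. Let $\mathcal J$ be the $N$-closure of the finite rank operators, and $U_{\mathcal J}$ the group of unitaries in $1+\mathcal J$. For $N=\|\cdot\|$ this is the unitary Fredholm group. Put
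$$R_N=\tfrac{\pi}{2}\,N(P_2),\qquad P_2\text{ a rank-two projection}.$$
For the Schatten $p$-norm, $R_N=2^{1/p}\pi/2$.

For a unitary $u$, $\arg u$ is defined using the branch with values in $(-\pi,\pi]$. For Hermitian $H$, put $\operatorname{osc}H=\max\operatorname{spec}H-\min\operatorname{spec}H$. We write $\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and $\sigma_3=\operatorname{diag}(1,-1)$.

In any Lie group, a *geodesic* is a curve $\beta(s)=\beta_0e^{sz}$. The distance $d_N$ is the infimum of the lengths $\int N(\gamma^{-1}\dot\gamma)$ of piecewise $C^1$ paths.

### Previous results

* Andruchow and Larotonda [AL] proved that $d_\infty(u,\beta(s))$ is convex in the Fredholm group while it is less than $\pi/2$. For even $p\ge4$ they proved strict convexity of $d_p$ within a radius $r_p<\pi/2$. They also treated C\*-algebras with a finite trace.
* Miglioli [M] extended the result for $d_\infty$ to the full unitary group, with the optimal radius $\pi/2$. For even $p$, he proved strict convexity of $d_p^{\,p}$ on $d_\infty$-balls of radius less than $\pi/2$.
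* Larotonda and Miglioli [LM] proved convexity on $\{\|\arg u\|<\pi/2\}$ for all symmetric norms on $U(n)$ and all Ad-invariant Finsler norms on $SU(n)$. They obtained strict convexity for certain orbit norms.
* Larotonda [L26] extended the convexity of $N(\log\beta(s))$ to Ad-invariant Finsler norms on $\mathfrak u(n)$. For symmetric norms, he showed that a minimal lifting $H$ generates a short curve in $U(n)/U(\mathcal B)$ when $N(H)<\pi/2$. The operator norm case is due to [DMR], and [ALR] has radius $\pi/4$ for even $p$. He notes that operator ideals require an infinite-dimensional convexity theorem, and that the optimal radius for a given norm may be larger.

### New results

Let $G$ be a real Banach–Lie group with Lie algebra $\mathfrak g$, and put
$$\mathcal D=\{w\in\mathfrak g:\ \operatorname{spec}(\operatorname{ad}w)\cap i\mathbb R\subset i(-\pi,\pi)\}.$$

**Theorem A.** *Let $F$ be a continuous, convex, Ad-invariant function on an open, convex, Ad-invariant set $\Omega\subset\mathfrak g$. Suppose $\beta(s)=\beta_0e^{sz}=e^{w(s)}$, where $w:I\to\Omega\cap\mathcal D$ is continuous on an interval $I$.*

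*(a) The function $F\circ w$ is convex.*

*(b) Let $z\neq0$. Then $F\circ w$ is strictly convex if $F$ is strictly convex, or if $F$ is a strictly convex norm and $1\notin\beta_0e^{\mathbb Rz}$.*

*(c) Suppose the Banach norm of $\mathfrak g$ is Ad-invariant, and let $\rho(x)$ be the operator norm of $\operatorname{ad}x$. Any $x,y$ in $\{\rho<\pi\}\subset\mathcal D$ are joined within this set by a continuous path $w$ with $e^{w(s)}=e^xe^{sz}$, $0\le s\le1$, and $\rho(z)<2\pi$.*

Parts (a) and (b) do not require an invariant norm on $\mathfrak g$.

**Corollary.** *The function $s\mapsto d_N(u,\beta(s))$ is convex along a geodesic $\beta$ in each of the following cases.*

1. *$G=U_{\mathcal J}$ with any symmetric norm, or $G$ is the unitary group of a C\*-algebra with a faithful tracial state and $N=\|\cdot\|_p$, $1\le p<\infty$. Each $u^*\beta(s)$ has spectrum in an arc of length less than $\pi$ that omits $-1$.*
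2. *$G$ is any compact simply connected Lie group, $N$ is any Ad-invariant Finsler norm, and $u^{-1}\beta(s)\in\exp\mathcal D$.*
3. *$G$ is any Banach–Lie group with an Ad-invariant Banach norm $N$, and $d_N(u,\beta(s))<R$. Here $R$ is such that $\exp$ is injective and $\rho<\pi$ on $\{N<R\}$.*

*The convexity is strict if $N$ is a strictly convex norm (for example, if $1<p<\infty$), $\beta$ is nonconstant, and $u$ is not on its prolongation.*

*In $U_{\mathcal J}$, the largest open $d_N$-ball about $u$ on which $d_N(u,\cdot)$ is convex along geodesics has radius exactly $R_N$.*

For matrices, the non-strict statement in case 1 also follows from [LM] after multiplying by scalars. The next theorem is, to my knowledge, new even for matrices with the operator norm.

For compact Hermitian $H$, let $\mathcal E_H(K)=\sum_\theta P_\theta KP_\theta$, where the $P_\theta$ are the eigenprojections of $H$. Let $\chi(t)=\max(-\pi/2,\min(t,\pi/2))$.

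**Theorem B.** *Let $H,K\in\mathcal J$ be Hermitian, and put $W=\arg(e^{iH}e^{iK})$ and $f(s)=d_N(1,e^{iH}e^{isK})$.*

*(a) Let $a,b>0$ with $a+b<\pi$, and suppose*
$$\cot a+\cot b\ \ge\ 1/b.\tag{$*$}$$
*If $\|H\|\le a$ and $\|K\|\le b$, then*
$$f(1)=N(W)\ \ge\ N(H+\mathcal E_HK)\ \ge\ f(0)+f'_+(0).$$
*For matrices, $W$ majorizes $H+\mathcal E_HK$. If $(*)$ fails, there are $2\times2$ matrices with $\|H\|=a$ and $\|K\|=b$ such that $f(1)<f(0)+f'_+(0)$ for every $N$.*

*(b) If $\|H\|\le\pi/6$ and $\|K\|\le\pi$, then $N(W)\ge N(H+\mathcal E_H\chi(K))$.*

*(c) If $\|H\|\le\pi/2$, then $\mathcal E_H(W^2)\ge H^2+2H\,\mathcal E_H(\sin K)$.*

For $a=b$, condition $(*)$ reads $a\le r_0$, where $r_0=1.1655\ldots$ solves $\tan r=2r$. Convexity covers only $a=b\le\pi/4$. In (b) and (c), $e^{iK}$ is an arbitrary element of the group.

Now let $\mathcal B\subset B(\mathcal H)$ be a unital C\*-subalgebra and $L=U_{\mathcal J}\cap\mathcal B$. Give $U_{\mathcal J}/L$ the distance $\bar d(uL,vL)=\inf_{k\in L}d_N(u,vk)$. For the smooth homogeneous spaces of [AL, L26], this is the rectifiable distance of the quotient Finsler metric [L19, Theorem 3.26]. A Hermitian $H\in\mathcal J$ is a *minimal lifting* if $N(H+S)\ge N(H)$ for all Hermitian $S\in\mathcal B\cap\mathcal J$.

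**Theorem C.** *Let $H$ be a minimal lifting. Then $\bar d(L,e^{iH}L)=N(H)$, so that $e^{itH}L$, $0\le t\le1$, is a shortest path, under any one of the following conditions.*

1. *$N(H)\le R_N$.*
2. *$\|H\|\le\pi/2$, and $N(X)^2=M(X^*X)$ for a symmetric norm $M$. This includes all Schatten norms with $2\le p\le\infty$.*
3. *$\|H\|\le\pi/6$.*

*As constants valid for all $\mathcal B$, those in 1 and 2 are optimal for each norm concerned. The constant in 3 cannot be replaced by any number larger than $r_0$.*

Conditions 2 and 3 put no bound on the length $N(H)$. I do not determine the best constant in 3; it lies in $[\pi/6,r_0]$.

## 2. Proof of Theorem A

A continuous convex function $F$ is locally Lipschitz. Along a $C^1$ curve $c(t)$, its right derivative is
$$D^+F(c(t))=\max\{\varphi(\dot c(t)):\varphi\in\partial F(c(t))\}.$$

Put $T(v)=\int_0^1e^{-t\operatorname{ad}v}\,dt$. If $\gamma=e^{v}$, then $\gamma^{-1}\dot\gamma=T(v)\dot v$. By spectral mapping, $T(v)$ is invertible exactly when $\operatorname{spec}(\operatorname{ad}v)$ avoids $2\pi i(\mathbb Z\setminus\{0\})$.

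The *lift* of a path $\gamma$ with $\gamma(0)=1$ is the solution of
$$\dot v=T(v)^{-1}(\gamma^{-1}\dot\gamma),\qquad v(0)=0.$$
It satisfies $e^v=\gamma$ as long as it exists.

For norms, the following lemma is in [L19].

**Lemma 1.** *If $\varphi\in\partial F(c)$, then $\varphi\circ\operatorname{ad}c=0$. Hence $\varphi\circ T(tc)=\varphi$ for all real $t$.*

*Proof.* For $x\in\mathfrak g$ and all real $t$,
$$\varphi(\operatorname{Ad}_{e^{tx}}c-c)\le F(\operatorname{Ad}_{e^{tx}}c)-F(c)=0.$$
Differentiating at $t=0$ gives $\varphi([x,c])=0$. ∎

If $F$ is sublinear, then $\varphi\le F$. In that case, for $\gamma=e^v$,
$$D^+F(v(t))\le F(\gamma^{-1}\dot\gamma).\tag{1}$$

**Proof of (a).** The idea is the classical one of doubling a median. Fix an interior point $s\in I$, and write $w=w(s)$ and $m=e^w$. For small $\delta>0$ put
$$x=w(s-\delta),\qquad y=\operatorname{Ad}_{m^{-1}}w(s+\delta).$$
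Then $e^x=me^{-\delta z}$ and $e^y=e^{\delta z}m$, so
$$e^xe^y=e^{2w}.$$
Also $x,y\to w$ as $\delta\to0$.

Consider the path $\gamma(t)=e^{tx}e^{ty}$, which is also used in [ALV]. It satisfies $\gamma^{-1}\dot\gamma=\operatorname{Ad}_{e^{-ty}}(x+y)$. For $\delta=0$ its lift is $2tw$, and $T(2tw)$ is invertible for $0\le t\le1$ because $w\in\mathcal D$.

By continuous dependence on parameters, the lift $v$ exists on $[0,1]$ for small $\delta$, and $\dot v\to2w$ uniformly as $\delta\to0$. Since $\exp$ is injective near $2w$, we get $v(1)=2w$. Moreover $c(t)=v(t)/(2t)$ is uniformly close to $w$, so it lies in $\Omega$.

For $0<t<1$ and a suitable $\varphi\in\partial F(c(t))$, Lemma 1 gives
$$
\begin{aligned}
D^+\big(tF(c(t))\big)&=F(c)+\varphi(\tfrac12\dot v-c)\\
&=F(c)+\varphi\big(\operatorname{Ad}_{e^{-ty}}\tfrac{x+y}2-c\big)\ \le\ F\big(\tfrac{x+y}2\big).
\end{aligned}
$$
Integrating over $(0,1]$, we obtain
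$$F(w(s))\le F\Big(\frac{x+y}2\Big)\le\frac{F(x)+F(y)}2=\frac{F(w(s-\delta))+F(w(s+\delta))}2.\tag{2}$$
A continuous function that satisfies this midpoint inequality at every interior point, for all small $\delta$, is convex. ∎

**Proof of (b).** Suppose $F\circ w$ is affine near some $s$. Then equality holds in (2). If $F$ is strictly convex, this forces $x=y$. If $F$ is a strictly convex norm, it forces $x$ and $y$ to lie on a common ray.

In both cases $x$ and $y$ commute, so $v(t)=t(x+y)$ and $w=(x+y)/2$. Hence $e^{\delta z}=e^{-x}e^w=e^{(y-x)/2}$, and for small $\delta$ we get $\delta z=(y-x)/2$.

In the first case $z=0$. In the second, $z\ne0$ gives $w=tz$ for some real $t$, and then $\beta_0e^{(s-t)z}=1$. Both conclusions are excluded. ∎

**Proof of (c).** We use a continuity argument, as [M] and [L26] do for unitary groups. The function $\rho$ is a continuous Ad-invariant seminorm. The power series of $\zeta/(1-e^{-\zeta})$ shows that $T(v)^{-1}$ is bounded and Lipschitz on $\{\rho\le c\}$ for each $c<2\pi$. So a lift persists as long as $\rho(v)$ stays below such a $c$.

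By (1), the path $e^{-tx}e^{ty}$ has a lift $z(t)$ on $[0,1]$, with $\rho(z(t))\le\rho(y-x)<2\pi$. For $0\le s\le1$, let $w(s,\cdot)$ be the lift of $\gamma_s(t)=e^{tx}e^{sz(t)}$. Then $w(0,t)=tx$ and $w(1,t)=ty$. Put $r=\max(\rho(x),\rho(y))$, and choose $C>0$ with $\rho(\gamma_s^{-1}\dot\gamma_s)\le C$ for all $s,t$.

Suppose all these lifts exist up to time $t_0$, with $\rho(w(s,t_0))\le r$. This holds for $t_0=0$. By (1), they exist up to $t_1=\min(1,t_0+(\pi-r)/(2C))$, and $\rho(w(s,t_1))<\pi$. They depend continuously on $s$, so part (a) with $F=\rho$ gives $\rho(w(s,t_1))\le r$.

After finitely many steps we reach $t=1$. Take $w=w(\cdot,1)$ and $z=z(1)$. ∎

## 3. Proof of the Corollary

By invariance, take $u=1$. By Theorem A, it suffices to find a continuous logarithm $w(s)\in\mathcal D$ of $\beta(s)$ with $d_N(1,\beta(s))=N(w(s))$.

**Case 1.** The logarithm $w=i\arg\beta$ is continuous by holomorphic functional calculus. Subtracting a scalar from $H$ shows that $\rho(iH)\le\operatorname{osc}H$, so $w(s)\in\mathcal D$.

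In $U_{\mathcal J}$ we have
$$d_N(1,u)=N(\arg u).\tag{3}$$
For matrices this is proved in [ALV], and it implies $N(\arg uv)\le N(\arg u)+N(\arg v)$. This inequality extends to $U_{\mathcal J}$ by finite rank spectral truncation of $\arg u$ and $\arg v$. Indeed, $|\arg|$ is continuous on the circle, and $N$ is lower semicontinuous for operator norm convergence. Now apply the inequality to fine partitions of a path from $1$ to $u$. Since $|\theta|/|e^{i\theta}-1|\to1$ as $\theta\to0$, the length of the path is at least $N(\arg u)$. The path $e^{it\arg u}$ attains this bound.

In a C\*-algebra with tracial state $\tau$, let $\dot\gamma=i\gamma X$. For a smooth function $\psi$ of the angle, Fourier expansion gives $\frac d{dt}\tau(\psi(\gamma))=\tau(\psi'(\gamma)X)$. Take $\psi=q^p$, where $q>0$ is smooth and $|q'|\le1$. Hölder's inequality yields $\frac d{dt}\|q(\gamma)\|_p\le\|X\|_p$. Letting $q\to|\arg|$ uniformly proves (3) whenever $-1\notin\operatorname{spec}u$.

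**Case 2.** For $w\in\mathcal D$, $\operatorname{ad}w$ is the principal logarithm of $\operatorname{Ad}_{e^w}$. Since $\mathfrak g$ is semisimple, $w$ is a continuous function of $e^w$.

We use the following standard facts [B, §5].

* Each $g\in G$ is conjugate to $e^{\xi(g)}$ for a unique $\xi(g)$ in the closed fundamental alcove, and $\xi$ is continuous. In particular, each $w\in\mathcal D$ is conjugate to $\xi(e^w)$.
* On the regular set, $g$ locally has a smooth logarithm conjugate to $\xi(g)$.
* The singular set is covered by smooth images of manifolds of dimension at most $\dim G-3$.

By (1), any path $\gamma$ in the regular set has length at least $N(\xi(\gamma(1)))-N(\xi(\gamma(0)))$. By the third fact, almost every left translate of an arbitrary path lies in the regular set. Translation preserves length, so the bound holds for all paths. Hence $d_N(1,e^w)=N(w)$ for $w\in\mathcal D$.

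**Case 3.** By (1), a path from $1$ of length $\ell<R$ has a lift in $\{N\le\ell\}$. Thus $\exp$ is a diffeomorphism from $\{N<R\}$ onto the metric ball of radius $R$, and $d_N(1,e^w)=N(w)$ there.

**The radius $R_N$.** Let $\theta_1,\theta_2$ be eigenvalues of a Hermitian $H\in\mathcal J$ with orthonormal eigenvectors. Let $V$ be the unitary that swaps these vectors and fixes their orthogonal complement. Then
$$|\theta_1-\theta_2|\,N(P_2)=N(H-VHV^*)\le2N(H).$$
Testing $\operatorname{ad}(iH)$ on $i\sigma_1$ in the span of the two vectors gives $\rho(iH)\ge|\theta_1-\theta_2|$. Therefore
$$\rho(iH)=\operatorname{osc}H\le\pi N(H)/R_N.\tag{4}$$
Since also $\|H\|\le N(H)$ and $R_N\le\pi$, case 1 covers the open ball of radius $R_N$.

Conversely, let $\pi/2<\theta<\pi$. The geodesic $e^{i\theta\sigma_3}e^{is\sigma_1}$ has distance $N(P_2)\arccos(\cos\theta\cos s)$ from $1$. This function has a strict local maximum at $s=0$. So neither $R_N$ nor the constant $\pi$ in the definition of $\mathcal D$ can be increased. ∎

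## 4. Proof of Theorem B

In §§4.1–4.3, $H$ and $K$ are Hermitian $n\times n$ matrices with $\|K\|\le\pi$.

### 4.1. Lifted eigenangles

There is a unique vector $\lambda(H,K)$ such that the $e^{i\lambda_j}$ are the eigenvalues of $e^{iH}e^{iK}$ and
$$\lambda_1\ge\dots\ge\lambda_n\ge\lambda_1-2\pi,\qquad\sum_j\lambda_j=\operatorname{tr}(H+K).$$
To see this, list all real arguments of the eigenvalues, with multiplicity, as a nonincreasing two-sided sequence. The vector must consist of $n$ consecutive terms, and shifting this window by one place changes the sum by $2\pi$.

Uniqueness and local boundedness imply that $\lambda$ is continuous. Uniqueness also gives $\lambda_j(-H,-K)=-\lambda_{n+1-j}(H,K)$.

Each $\lambda_j$ is nondecreasing in $H$ and in $K$ for the operator order. Indeed, along an increasing line segment of pairs $(H,K)$, the product $u(t)$ is analytic and $-iu^{-1}\dot u\ge0$. By Rellich's theorem, its eigenangles have local analytic branches. Their derivatives are $\langle-iu^{-1}\dot u\,\xi,\xi\rangle\ge0$, with $\xi$ a unit eigenvector.

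Comparing $H$ with the scalars $\pm\|H\|$ shows that $\lambda_j(H,K)$ is within $\|H\|$ of the $j$-th eigenvalue of $K$.

### 4.2. A counting lemma

For $0<a<\pi/2$ put
$$\Psi(x)=2\sin^2a\,\big(\cot(a-x/2)-\cot a\big),\qquad 2a-2\pi<x<2a.$$
This function is increasing and tends to $+\infty$ as $x\to2a$. The next proof is a crossing count of Birman–Schwinger type.

**Lemma 2.** *Let $\|K\|\le b\le\pi$ and $-b\le\mu<2\pi-2a-b$. Let $h:[-b,b]\to\mathbb R$ satisfy*
$$h(t)-\mu\le\Psi(t-\mu)\quad\text{for all }t\in[-b,b]\text{ with }t<\mu+2a.\tag{5}$$
*Let $P$ be a projection such that the compression of $h(K)$ to $\operatorname{ran}P$ has at least $j$ eigenvalues $\ge\mu$. Then*
$$\lambda_j\big(a(2P-1),K\big)\ge a+\mu.$$

*Proof.* Define $K'=\min(K,\mu+2a-\varepsilon)$ by functional calculus. For small $\varepsilon>0$ we have $\|K'\|\le b$ and $\Psi(K'-\mu)\ge h(K)-\mu$.

The matrix $A=a-(K'-\mu)/2$ has spectrum in $(0,\pi)$. Let $C$ be the compression of $\cot A$ to $\operatorname{ran}P$. By the last inequality and the min–max principle, $C$ has at least $j$ eigenvalues $\ge\cot a$.

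For $0\le t\le a$ put
$$\ell_k(t)=\lambda_k(2tP-a,K')-a-\mu.$$
These functions are nondecreasing, with $\ell_k(0)\in(-2\pi,0)$ and $\ell_k(t)\le\ell_k(0)+2t<2\pi$. The $e^{i\ell_k(t)}$ are the eigenvalues of $e^{2itP}e^{-2iA}$. So the number of $k$ with $\ell_k(t)=0$ is the dimension of the fixed space of this unitary.

Let $t>0$. A vector $\eta$ is fixed exactly when
$$(1-e^{-2iA})\eta=(1-e^{-2it})P\eta.$$
Since $(1-e^{-2ix})^{-1}=\frac12(1-i\cot x)$, the map $\eta\mapsto P\eta$ is an isomorphism from the fixed space onto $\ker(C-\cot t)$.

Thus the $\ell_k$ have finitely many zeros in $(0,a]$, and at least $j$ in total. By monotonicity, each $\ell_k$ has at most one zero. Hence at least $j$ of them are nonnegative at $t=a$, which means $\ell_j(a)\ge0$. Since $K'\le K$, the lemma follows. ∎

**Lemma 3.** *The hypotheses of Lemma 2 on $a,b,\mu,h$ hold in the following two situations.*

*(a) $a+b<\pi$, $(*)$ holds, $h(t)=t$, and $|\mu|\le b$.*

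*(b) $a=\pi/6$, $b=\pi$, $h=\chi$, and $-\pi/6\le\mu\le\pi/2$.*

*Proof.* The bounds on $\mu$ are immediate in both cases.

(a) Since $\cot b<1/b$, condition $(*)$ forces $a<\pi/2$. It suffices to show that $\Psi(x)\ge x$ on $[-2b,2a)$. Equivalently,
$$\cot y\ge\cot a-\frac{y-a}{\sin^2a}\qquad(0<y\le a+b).$$
For $y\le\pi/2$ this holds by convexity of $\cot$. At $y=a+b$ it reads
$$\sin a\sin b\le b\sin(a+b),\tag{6}$$
which is equivalent to $(*)$. Between $\pi/2$ and $a+b$ it then follows from concavity of $\cot$.

(b) The pair $(\pi/6,\pi/2)$ satisfies $(*)$, so $\Psi(x)\ge x$ on $[-\pi,2a)$. This gives (5) for $t\ge-\pi/2$, where $\chi(t)\le t$. For $-\pi\le t\le-\pi/2$,
$$\Psi(t-\mu)\ge\Psi(-\pi-\mu)=-\tfrac12\big(\tan(\tfrac\pi6+\tfrac\mu2)+\sqrt3\big).$$
So we need $\tan(\frac\pi6+\frac\mu2)+\sqrt3\le\pi+2\mu$. The left side is convex in $\mu$, so it suffices to check the endpoints. At $\mu=-\pi/6$ the inequality is $2\le2\pi/3$. At $\mu=\pi/2$ it is $2+2\sqrt3\le2\pi$. Both are true. ∎

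### 4.3. Sums of eigenangles

We treat parts (a) and (b) of the theorem together, with $a,b,h$ as in Lemma 3. Put $g(t)=t$ in case (a), and $g(t)=\max(0,\min(t,2\pi/3))$ in case (b). In both cases $g$ is nondecreasing and 1-Lipschitz.

Let $P$ be a projection of rank $m$ that commutes with $H$. Let $\mu_1\ge\dots\ge\mu_m$ be the eigenvalues of the compression of $h(K)$ to $\operatorname{ran}P$. Put $H'=aP+H(1-P)$. Since $H'\ge a(2P-1)$, Lemmas 2 and 3 give
$$g(\lambda_j(H',K))\ge a+\mu_j\qquad(j\le m).$$
In case (b) with $\mu_j<-\pi/6$, this holds simply because $g\ge0$.

We also have $H'\ge H$. So the differences $\lambda_j(H',K)-\lambda_j(H,K)$ are nonnegative, and their sum over all $j$ is $\operatorname{tr}P(a-H)$. Therefore
$$\sum_{j\le m}g(\lambda_j(H,K))\ \ge\ \sum_{j\le m}(a+\mu_j)-\operatorname{tr}P(a-H)=\operatorname{tr}P\big(H+h(K)\big).\tag{7}$$

Let $Q$ be a projection of rank $m'$ that commutes with $H$ and is orthogonal to $P$. Since $h$ is odd, (7) applied to $-H,-K,Q$ gives
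$$\sum_{j>n-m'}g(-\lambda_j(H,K))\ge-\operatorname{tr}Q\big(H+h(K)\big).$$
The two index sets are disjoint. In case (a), $|\lambda_j|<\pi$, and in case (b), $|\lambda_j|\le7\pi/6$. In both cases $g(\pm\lambda_j)\le|\arg e^{i\lambda_j}|$. Adding the two inequalities, we obtain for the singular values of $W$
$$\sum_{j\le m+m'}s_j(W)\ \ge\ \operatorname{tr}(P-Q)\big(H+h(K)\big).\tag{8}$$

### 4.4. Parts (a) and (b)

Let $H,K\in\mathcal J$. The compact operator $X=H+\mathcal E_Hh(K)$ commutes with $H$, so they have a common orthonormal eigenbasis. In this basis, $X$ and $H+h(K)$ have the same diagonal.

Inequality (8) holds for mutually orthogonal, finite rank coordinate projections $P,Q$. To see this, compress $H$ and $K$ to the first $n$ coordinates and let $n\to\infty$. The compressions converge in operator norm, and $h$ and $|\arg|$ are continuous.

Among the $k$ eigenvalues of $X$ of largest modulus, let $P$ select the nonnegative ones and $Q$ the negative ones. Then (8) gives $\sum_{j\le k}s_j(W)\ge\sum_{j\le k}s_j(X)$. By Ky Fan's dominance theorem, $N(W)\ge N(X)$. This proves (b) and the first inequality in (a). For matrices in case (a), inequality (7) and the equality of traces give the majorization.

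Next regard $N$ as a function on Hermitian operators, and let $\varphi\in\partial N(H)$. By Lemma 1, $\varphi$ is invariant under conjugation by $e^{itH}$. For $S\in\mathcal J$, the averages $\frac1T\int_0^Te^{itH}Se^{-itH}dt$ converge to $\mathcal E_HS$ in $\mathcal J$. This is clear on the matrix units of an eigenbasis, and their span is dense. Hence $\varphi\circ\mathcal E_H=\varphi$, and for Hermitian $S\in\mathcal J$,
$$N(H+\mathcal E_HS)\ \ge\ N(H)+\max_{\varphi\in\partial N(H)}\varphi(S).\tag{9}$$
By (3) and Lemma 1, for $S=K$ the right side equals $f(0)+f'_+(0)$.

For sharpness, take
$$H=a\sigma_3,\qquad K=bJ_c,\qquad J_c=c\sigma_3+\sqrt{1-c^2}\,\sigma_1.$$
The eigenangles of $e^{iH}e^{isK}$ are $\pm\arccos(\cos a\cos sb-c\sin a\sin sb)$. Write $\pm\phi(c)$ for their values at $s=1$. Then
$$f(1)=N(P_2)\,\phi(c),\qquad f(0)+f'_+(0)=N(P_2)(a+bc).$$
We have $\phi(1)=a+b$ and $\phi'(1)=\sin a\sin b/\sin(a+b)$. If $(*)$ fails, then $\phi'(1)>b$ by (6), and so
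$$\phi(c)<a+bc\quad\text{for all }c<1\text{ close to }1.\tag{10}$$
This completes the proof of (a). ∎

### 4.5. Part (c)

For $t\ge0$ we have $\sin t\ge t(\pi-t)/\pi$. On $[0,\pi/2]$ this follows by integrating $\cos t\ge1-2t/\pi$. It extends to $[0,\pi]$ by symmetry, and for $t\ge\pi$ it follows from $\sin t\ge\pi-t$. Hence $\pi|t-\sin t|\le t^2$ for all real $t$.

For $|\theta|\le\pi/2$ and real $\phi$, put $t=\phi-\theta$. Then
$$\phi^2-\theta^2-2\theta\sin(\phi-\theta)=t^2+2\theta(t-\sin t)\ge0.$$
Let $\xi$ be a unit vector with $H\xi=\theta\xi$. Then $\langle e^{i(W-\theta)}\xi,\xi\rangle=\langle e^{iK}\xi,\xi\rangle$. Applying the scalar inequality to $W$ gives
$$\langle W^2\xi,\xi\rangle\ge\theta^2+2\theta\langle(\sin K)\xi,\xi\rangle.$$
This is the required inequality on each eigenspace of $H$. ∎

## 5. Proof of Theorem C

Let $k\in L$, $K=\arg k$ and $W=\arg(e^{iH}k)$. By (3), we must show that $N(W)\ge N(H)$.

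The spectrum of $k$ can accumulate only at $1$. Hence $K$, $\chi(K)$ and $\sin K$ belong to $\mathcal B\cap\mathcal J$. For Hermitian $S\in\mathcal B\cap\mathcal J$, minimality of $H$ gives $\max_{\varphi\in\partial N(H)}\varphi(S)\ge0$. By (9),
$$N(H+\mathcal E_HS)\ge N(H).\tag{11}$$

**Condition 1.** We follow the fibre argument of [ALR, AL, L26]. Multiples of $H$ are also minimal, so by continuity we may assume $N(H)<R_N$.

Suppose $N(W)<N(H)$. By (4), both $\rho(iH)$ and $\rho(iW)$ are less than $\pi$. Theorem A(c) gives a path $w$ in $\mathcal D$ from $iH$ to $iW$ with
$$e^{w(s)}=e^{iH}e^{isZ},\qquad e^{iZ}=k,\qquad\operatorname{osc}Z<2\pi.$$
The last bound makes $Z$ a continuous function of $k$, so $Z\in\mathcal B\cap\mathcal J$.

By Theorem A(a), $N(w(s))$ is convex. By Lemma 1, its right derivative at $0$ is $\max_{\varphi\in\partial N(H)}\varphi(Z)\ge0$. So it is nondecreasing, which contradicts $N(W)<N(H)$.

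**Condition 2.** The operator $Y=\mathcal E_H(\sin K)$ commutes with $H$. For $0<t<1$, Theorem B(c) gives
$$(H+tY)^2\le(1-t)H^2+t\,\mathcal E_H(W^2)+t^2Y^2.$$
The norm $M$ is monotone on positive operators and does not increase under $\mathcal E_H$. Together with (11), this gives
$$N(H)^2\le N(H+tY)^2\le(1-t)N(H)^2+tN(W)^2+t^2N(Y)^2.$$
Subtract $(1-t)N(H)^2$, divide by $t$, and let $t\to0$.

**Condition 3.** By Theorem B(b) and (11), $N(W)\ge N(H+\mathcal E_H\chi(K))\ge N(H)$.

**Optimality in 1 and 2.** Let $\mathcal B$ be the diagonal $2\times2$ matrices, and let $H=\theta\sigma_1$ with $\pi/2<\theta<\pi$. For diagonal $S$ we have $2H=(H+S)-\sigma_3(H+S)\sigma_3$, so $H$ is minimal for every $N$. But $-1\in L$, and
$$d_N(1,-e^{iH})=(\pi-\theta)N(P_2)<\theta N(P_2)=N(H).$$

**The upper bound in 3.** Let $r_0<r<\pi/2$. By (10) with $a=b=r$, there is a rational $c=l/m\in(0,1)$ with $\phi(c)<r(1+c)$. Put
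$$J=\sigma_3^{\oplus(m+l)},\qquad J'=J_c^{\oplus m}\oplus(-\sigma_3)^{\oplus l},\qquad\mathcal B=\operatorname{span}\{1,J'\},\qquad H=rJ.$$
Since $J'$ is a Hermitian unitary, $\mathcal B$ is a C\*-algebra. We have $\operatorname{tr}J=0$ and $\operatorname{tr}JJ'=2(mc-l)=0$. So for Hermitian $S\in\mathcal B$,
$$\|H+S\|_1\ge\operatorname{tr}J(H+S)=\|H\|_1.$$
Thus $H$ is minimal for the trace norm, and $\|H\|=r$. However, $k=e^{irJ'}\in L$ satisfies
$$d_1(1,e^{iH}k)=2m\,\phi(c)<2r(m+l)=\|H\|_1.$$
So the curve $e^{itH}L$ is not a shortest path. ∎
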